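\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Simple}{\mathrm{Simple}}

\title{A short proof of the spanning tree threshold\\ in random regular uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenhill, Isaev and Liang determined the fixed integers $r,s\ge2$ for which a random $r$-regular $s$-uniform hypergraph has a spanning tree with probability tending to~1, and found the limiting distribution of the number of spanning trees. We give a short proof of both results in full. All the enumeration required by the small subgraph conditioning method is derived from one elementary count of rooted forests. This expresses the normalised second moment exactly as an expectation over a hypergeometric and a binomial random variable, and the global maximisation then follows from Rolle's theorem.
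\end{abstract}

\section{Introduction}\label{s:intro}

A hypergraph is \emph{$s$-uniform} if each edge consists of $s$ vertices, \emph{$r$-regular} if each vertex lies in $r$ edges, and \emph{simple} if no edge is repeated and no vertex is repeated within an edge. Its \emph{incidence graph} is the bipartite graph which joins each edge to the vertices that it contains. A hypergraph is a \emph{tree} when its incidence graph is a tree; equivalently, it is connected and has no Berge cycle. Thus an $s$-uniform tree on $n$ vertices has $(n-1)/(s-1)$ edges. For $s\ge3$, connectedness does not guarantee a spanning tree, and one may ask how large the degree must be before a typical regular hypergraph has one.

Let $\cG_{n,r,s}$ be a uniformly random simple $r$-regular $s$-uniform hypergraph on $[n]=\{1,\dots,n\}$, and let $Y_\cG$ count its spanning trees. Unless stated otherwise, $r$ and $s$ are fixed and $n\to\infty$ through the integers with $s\mid rn$ and $s-1\mid n-1$. The question above was answered by Greenhill, Isaev and Liang~\cite[Theorem~1.1]{GIL}.

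\begin{theorem}\label{thm:threshold}
Let $r,s\ge2$ be fixed integers. If $s\ge5$ then the equation
\begin{equation}\label{eq:rho}
(s-1)^{\rho}(\rho-1)^{s(\rho-1)}=\rho^{\rho s-\rho-s}\,(\rho s-\rho-s)^{(\rho s-\rho-s)/(s-1)}
\end{equation}
has a unique solution $\rho=\rho(s)$ in $(2,\infty)$, and
\[
\Pr(Y_\cG>0)\longrightarrow
\begin{cases}1&\text{if } r>\rho(s),\\ 0&\text{if } r\le\rho(s).\end{cases}
\]
This solution satisfies
\begin{equation}\label{eq:bounds}
\frac{e^{s-2}}{s-1}-\frac{s-1}2<\rho(s)<\frac{e^{s-2}}{s-1}-\frac{s-3}2
\end{equation}
and, as $s\to\infty$,
\begin{equation}\label{eq:expansion}
\rho(s)=\frac{e^{s-2}}{s-1}-\frac{s^2-3s+1}{2(s-1)}+O(s^3e^{-s}).
\end{equation}
If $s\in\{2,3,4\}$ then $\Pr(Y_\cG>0)\to1$, except that $\Pr(Y_\cG>0)\to0$ when $(r,s)=(2,2)$.
\end{theorem}

The error term in \eqref{eq:expansion} is stated as $O(s^4e^{-s})$ in~\cite{GIL}. Our argument also recovers the limiting distribution~\cite[Theorem~1.2]{GIL}. For $j\ge1$ put
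\[
\lambda_j=\frac{(r-1)^j(s-1)^j}{2j},\qquad
\zeta_j=\frac{\big(\frac r{r-1}-s+1\big)^j-2}{(r-1)^j(s-1)^j},
\]
and let $Z_1,Z_2,\dots$ be independent Poisson variables with means $\lambda_1,\lambda_2,\dots$. Set $j_0=3$ if $s=2$, and $j_0=2$ otherwise.

\begin{theorem}\label{thm:distribution}
Let $r,s\ge2$ be fixed integers. If $\Pr(Y_\cG>0)\to1$ then
\[
\frac{Y_\cG}{\E Y_\cG}\longrightarrow\prod_{j\ge j_0}(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}
\]
in distribution. Otherwise $\Pr(Y_\cG=0)\to1$.
\end{theorem}

Before~\cite{GIL}, Greenhill, Kwan and Wind~\cite{GKW} had proved Theorem~\ref{thm:distribution} for cubic graphs and conjectured it for graphs of higher degree, and Aldosari and Greenhill~\cite{AG} had estimated $\E Y_\cG$ for hypergraphs. Both~\cite{GKW} and~\cite{GIL} use the small subgraph conditioning method of Robinson and Wormald~\cite{RW}. For hypergraphs, this method has also been applied to perfect matchings~\cite{CFMR}, loose Hamilton cycles~\cite{AGIR} and, recently, decompositions into perfect matchings~\cite{FP}.

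We use the same method. From~\cite{GKW,GIL} we also take the idea of contracting the forest in which a spanning tree meets a short cycle or a second spanning tree. The work in those papers lies in evaluating the resulting sums, and it is this work that we replace.

\begin{itemize}
\item In~\cite{GIL}, trees are counted by degree sequence using a formula of Bacher, and the sums are evaluated with generating functions and Chu's extension of Jensen's identity. Here we count trees directly on the points of the configuration model, where the answer is a product (Lemma~\ref{lem:connect}). No degree sequences appear, and the effect of a short cycle is the trace of a power of a $2\times2$ matrix.
\item Pairs of trees correspond to forests with two marks in each component. Counting these by their spines gives an exact probabilistic formula for the second moment (Lemma~\ref{lem:exact}). The limiting constant can then be read from a variance, without computing a Hessian.
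\item The maximisation in~\cite{GIL} involves the boundary of a planar domain, a ridge inside it, and a case analysis of derivatives along the ridge. Here a Chernoff bound leads straight to a function of one variable. Its stationary points are roots of a cubic plus a monomial, and Rolle's theorem shows that there are at most two (Lemma~\ref{lem:max}).
\end{itemize}

The counting devices have classical origins. Lemma~\ref{lem:attach} is a form of the standard count of rooted forests (see Moon~\cite{Moon} and Pitman~\cite{Pitman}). Grouping the children of each edge into a block is the first step of Selivanov's Pr\"ufer code for hypertrees (see~\cite{Bacher}), and spines come from Joyal's proof of Cayley's formula~\cite{Joyal}. Apart from standard estimates, the only result that we quote is Janson's general form of the conditioning method.

\section{Preliminaries}\label{s:prelim}

Write $(a)_k=a(a-1)\cdots(a-k+1)$ and $g(y)=y\log y$, with $g(0)=0$. We use the abbreviations
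\[
d=s-1,\qquad q=r-1,\qquad c=qd-1=rd-s,\qquad \gamma=\frac rq-d,
\]
\[
t=\frac{n-1}d,\qquad m=\frac{rn}s,\qquad D=rn-st=qn-t+1=ct+r.
\]
Note that $c\ge1$ unless $(r,s)=(2,2)$.

\subsection{Configuration model}

Give each vertex $r$ \emph{points}, and let $P$ be a uniformly random partition of the $rn$ points into $m$ \emph{parts} of size $s$. Replacing points by their vertices produces a hypergraph. Conditioned on the event $\Simple$ that it is simple, this hypergraph is distributed as $\cG_{n,r,s}$ (see~\cite{Bollobas,CFMR}).

A \emph{subpartition} $Q$ is a set of disjoint $s$-sets of points, which we also call parts. If $Q$ has $k$ parts then
\begin{equation}\label{eq:pi}
\Pr(Q\subseteq P)=\pi_k:=\frac{m!\;s!^k\,(rn-sk)!}{(m-k)!\,(rn)!}.
\end{equation}
The incidence graph of $Q$ is the bipartite multigraph on $[n]\cup Q$ with one edge for each point used by $Q$. We call $Q$ a \emph{forest} or a \emph{spanning tree} when this multigraph is a forest or a tree. A forest with $k$ parts has $n-dk$ components. So a spanning tree has $t$ parts and leaves $D$ points unused. Let $Y$ be the number of spanning trees contained in $P$.

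For $j\ge1$, a \emph{loose $j$-cycle} is a subpartition with $j$ parts which meets exactly $dj$ vertices, and whose incidence graph has a cycle through all $j$ parts. To specify one, choose in order $j$ vertices where consecutive parts meet, with an ordered pair of points at each, and then $d-1$ points at new vertices for each part. Each cycle arises $2j$ times, so the number of loose $j$-cycles is asymptotic to
\begin{equation}\label{eq:cycles}
\frac1{2j}\left(\frac{q\,r^dn^d}{(d-1)!}\right)^{j}.
\end{equation}
Let $X_j$ be the number of loose $j$-cycles contained in $P$.

\subsection{Small subgraph conditioning}

In the following statement the variables and constants are arbitrary, and $0^0=1$.

\begin{theorem}[Janson {\cite[Theorem 1 and Lemma 1]{Janson}}]\label{thm:janson}
Let $\lambda_j>0$ and $\zeta_j\ge-1$ for $j\ge1$. For each $n$, let $Y\ge0$ be a random variable with $\E Y>0$, and let $X_1,X_2,\dots$ be nonnegative integer random variables on the same space. Suppose that as $n\to\infty$:
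\begin{enumerate}
\item[\emph{(A1)}] the $X_j$ converge jointly in distribution to independent Poisson variables $Z_j$ with means $\lambda_j$;
\item[\emph{(A2)}] $\E\big[Y\prod_j(X_j)_{x_j}\big]/\E Y\to\prod_j\big(\lambda_j(1+\zeta_j)\big)^{x_j}$ for each finite sequence $(x_j)$ of nonnegative integers;
\item[\emph{(A3)}] $\E Y^2/(\E Y)^2\to\exp\big(\sum_j\lambda_j\zeta_j^2\big)<\infty$.
\end{enumerate}
Then $Y/\E Y\to W=\prod_{j\ge1}(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}$ in distribution, jointly with \emph{(A1)}. Almost surely, $W>0$ unless $Z_j>0$ for some $j$ with $\zeta_j=-1$.
\end{theorem}

\subsection{Counting trees}

Suppose that a \emph{root} and $h$ \emph{blocks} own disjoint sets of \emph{slots}. An \emph{attachment} assigns distinct slots to the blocks so that, from any block, repeatedly moving to the owner of the assigned slot leads to the root.

\begin{lemma}\label{lem:attach}
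If $h\ge1$ and there are $A$ slots, of which the root owns $a$, then there are $a\,(A-1)_{h-1}$ attachments.
\end{lemma}

\begin{proof}
This is clear for $h=1$. Let $h\ge2$ and suppose that the first block owns $a_1$ slots. It is assigned one of the $a$ slots of the root or one of the $A-a-a_1$ slots of the other blocks. Delete this slot and merge the first block into its owner. The root then owns $a+a_1-1$ slots in the first case and $a$ in the second. By induction, the count is
\[
\big(a(a+a_1-1)+(A-a-a_1)a\big)(A-2)_{h-2}=a\,(A-1)_{h-1}.\qedhere
\]
\end{proof}

For $A>0$ the count can be written as $(a/A)(A)_h$, which is also correct when $h=0$.

Now let $j\ge1$ and $b=dj+1$, and take $b$ disjoint sets of points, called \emph{clusters}. A \emph{connector} is a set of $j$ disjoint parts, formed from these points, whose incidence graph (with the clusters as vertices) is a tree. Write $B_j=(dj)!/(j!\,d!^j)$.

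\begin{lemma}\label{lem:connect}
Let the clusters have sizes $f_1,\dots,f_b$, with sum $S$.
\begin{enumerate}
\item[\emph{(a)}] There are $B_j\,(S-b)_{j-1}\prod_if_i$ connectors.
\item[\emph{(b)}] There are $B_j^2\,(S-2b)_{2j-2}\prod_if_i(f_i-1)$ ordered pairs of connectors with no point in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Root a connector at the first cluster. Every other cluster has an \emph{exit}, namely its point in the part that leads towards the root. Each part consists of $d$ exits and one further point. Choose the exits in $f_2\cdots f_b$ ways and split them into blocks of size $d$ in $B_j$ ways. Regard the other $S-b+1$ points as slots. The root owns those in the first cluster, and a block owns those in the clusters containing its exits. Adding one slot to each block gives a connector exactly when the assignment is an attachment. So (a) follows from Lemma~\ref{lem:attach}.

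Given one connector, (a) shows that the number of connectors sharing no point with it is $B_j(S-sj-b)_{j-1}$ times the number of ways to select an unused point from every cluster. To count first connectors together with such a selection, make the selection first and apply (a) to the remaining points. This gives $B_j(S-2b)_{j-1}\prod_if_i(f_i-1)$. Since $S-sj-b=S-2b-(j-1)$, we obtain (b).
\end{proof}

\section{First moment}\label{s:first}

For $c>0$ define
\begin{align}
L(c)&=g(1+c/s)-g(c/s)+\log s+qd\log(q/r)\label{eq:L1}\\
&=(c+1)\log(c+1)-\frac cs\log c-\frac{dc}s\log(c+s).\label{eq:L2}
\end{align}
The two expressions agree because $qd=c+1$ and $rd=c+s$.

\begin{lemma}\label{lem:first}
For all $r,s\ge2$,
\begin{equation}\label{eq:EY}
\E Y=\frac{r^ns^t}{n}\binom mt\Big/\binom{rn}n.
\end{equation}
If $(r,s)\ne(2,2)$ then $\E Y=\Theta\big(n^{-1}e^{tL(c)}\big)$.
\end{lemma}

\begin{proof}
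Lemma~\ref{lem:connect}(a), with the vertices as clusters, gives $\E Y=r^nB_t\,(qn)_{t-1}\,\pi_t$. Substituting $(qn)_{t-1}=(qn)!/D!$ and \eqref{eq:pi} gives \eqref{eq:EY}. The estimate follows from Stirling's formula and \eqref{eq:L1}, since $m-t=ct/s+O(1)$.
\end{proof}

\section{Effect of short cycles}\label{s:cycles}

Let $\Pr^*$ be the probability measure defined by $\Pr^*(\mathcal E)=\E[Y\mathbf 1_{\mathcal E}]/\E Y$. Condition (A2) concerns the factorial moments of the $X_j$ under $\Pr^*$. All statements about $\Pr^*$ in this section assume that $(r,s)\ne(2,2)$.

\begin{lemma}\label{lem:planted}
Fix $k$. Uniformly over subpartitions $Q$ with $k$ parts,
\[
\Pr^*(Q\subseteq P)=(1+o(1))\left(\frac{(d-1)!}{q\,n^d}\right)^{k}\sum_{F}\Big(\frac c{q^d}\Big)^{|Q\setminus F|}\;r^{-n}\prod_if_i,
\]
where $F$ runs over the forests contained in $Q$, and $f_i$ counts the points in the $i$th component of $F$ that are not used by $Q$. In particular, $\Pr^*(Q\subseteq P)=O(n^{-dk})$.
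\end{lemma}

\begin{proof}
Put $u=|Q\setminus F|$ and $j=t-k+u$. If a spanning tree $T$ and $Q$ lie in a common partition and $T\cap Q=F$, then $T\setminus F$ is a connector for clusters of sizes $f_i$, and conversely. There are $n-d(k-u)$ clusters, containing $rn-sk$ points in all. By Lemma~\ref{lem:connect}(a), the contribution of $F$ to $\Pr^*(Q\subseteq P)$ is
\[
\frac{B_j}{B_t}\cdot\frac{(qn-k-du)_{j-1}}{(qn)_{t-1}}\cdot\frac{\pi_{t+u}}{\pi_t}\cdot r^{-n}\prod_if_i.
\]
The three ratios are asymptotic to
\[
\left(\frac{(d-1)!}{n^{d-1}}\right)^{k-u},\qquad \frac{D^{su}}{(qn)^{k+du}},\qquad \left(\frac{d!}{D^d}\right)^{u}.
\]
Multiplying them and using $dD\sim cn$ proves the formula. The last assertion holds because all but $O(1)$ of the clusters are single vertices with $f_i=r$.
\end{proof}

\begin{lemma}\label{lem:cycles}
Condition \emph{(A1)} holds for all $r,s\ge2$. If $(r,s)\ne(2,2)$ then \emph{(A2)} holds, $\zeta_1\ge-1$, and $\zeta_j>-1$ for $j\ge2$. Under both $\Pr$ and $\Pr^*$, the event $\Simple$ differs from $\{X_j=0\text{ for all }j<j_0\}$ by an event of probability $o(1)$.
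\end{lemma}

\begin{proof}
Call a subpartition with $k$ parts \emph{dense} if it meets fewer than $dk$ vertices. For fixed $k$ there are $O(n^{dk-1})$ of these, so under either measure $P$ contains $O(1/n)$ of them in expectation. If $P$ has no dense subpartition with at most two parts, then it is simple exactly when $X_j=0$ for all $j<j_0$. This proves the last assertion.

A union of distinct loose cycles that are not pairwise vertex-disjoint is dense. Indeed, ignoring isolated vertices, every component of its incidence graph contains a cycle and some component contains two. So only vertex-disjoint cycles contribute to the limiting factorial moments. For such cycles the count \eqref{eq:cycles}, the estimate $\pi_k\sim(d!/(rn)^d)^k$ and the formula in Lemma~\ref{lem:planted} all factorise. Under $\Pr$, each $j$-cycle contributes the factor $(qd)^j/(2j)=\lambda_j$. This proves (A1), which is well known~\cite{Bollobas,CFMR}.

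To find the factor under $\Pr^*$, let $Q$ be a loose $j$-cycle. A forest $F\subseteq Q$ is obtained by omitting a nonempty set $U$ of parts. Each $z\in U$ contributes $d-1$ isolated vertices, each with $q$ points not used by $Q$. It is followed around the cycle by a path of $i_z\ge0$ retained parts, and this path has $r(di_z+1)-si_z-2=ci_z+q-1$ such points. By \eqref{eq:cycles} and Lemma~\ref{lem:planted}, the factor is
\[
\mu_j=\frac1{2j}\sum_{U\ne\emptyset}\ \prod_{z\in U}\frac cq\,(ci_z+q-1).
\]
Thus $\mu_1\ge0$, and $\mu_j>0$ for $j\ge2$. Put
\[
N=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
M=\frac cq\begin{pmatrix}q-1&0\\c&0\end{pmatrix}.
\]
The matrix $M$ has rank one and $\tr(MN^i)=(c/q)(ci+q-1)$. Expanding $(N+M)^j$ therefore shows that $2j\mu_j=\tr(N+M)^j-\tr N^j$. Now $N+M$ has trace $qd+\gamma$ and determinant $qd\gamma$, so
\[
\mu_j=\frac{(qd)^j+\gamma^j-2}{2j}=\lambda_j(1+\zeta_j).\qedhere
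\]
\end{proof}

\section{Second moment}\label{s:second}

In this section we verify (A3) under the assumptions
\begin{equation}\label{eq:assume}
(r,s)\ne(2,2),\qquad L(c)>0,\qquad r\ge s-2.
\end{equation}
Let $J$ be hypergeometric and, given $J$, let $K$ be binomial:
\[
\Pr(J=j)=\binom tj\binom{m-t}j\Big/\binom mt,\qquad K\sim\Bin(t-J,\,d/s).
\]
Put $\Lambda=dJ+K+1$ and $y^*=\min\{1,c/s\}$. Observe that
\begin{equation}\label{eq:room}
1+(d-1)y^*<qd.
\end{equation}
This is clear when $q\ge2$, while if $q=1$ then $d\ge2$ and $y^*<1$. Since $J\le y^*t+O(1)$ and $\Lambda\le1+t+(d-1)J$, we have $\Lambda\le(1-\varepsilon)qn$ for some constant $\varepsilon>0$ and all large $n$. Write $\beta_a(\ell)=\Pr(\Bin(a,1/r)=\ell)$.

\begin{lemma}\label{lem:exact}
For all large $n$,
\begin{equation}\label{eq:exact}
\frac{\E Y^2}{(\E Y)^2}=\frac1{\E Y}+\E\left[\mathbf 1_{J\ge1}\,w\;\frac{\beta_{rn}(n)}{\beta_{qn}(\Lambda)}\right],
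\end{equation}
where
\[
w=\frac{n^2}{(dJ+1)\Lambda}\left(1-\frac{qd\,(t-J-K)}{qn-\Lambda}\right)\in[0,n^2].
\]
\end{lemma}

\begin{proof}
Consider an ordered pair of distinct spanning trees in a common partition. Their intersection is a forest $F$ with $t-j$ parts, where $1\le j\le\min\{t,m-t\}$. It has $b=dj+1$ components and $S=D+sj$ unused points. A \emph{marking} of $F$ selects an ordered pair of distinct unused points in every component. By Lemma~\ref{lem:connect}(b), each marked forest contributes
\begin{equation}\label{eq:permark}
B_j^2\,\frac{(S-2b)!}{(D-sj)!}\,\pi_{t+j}
\end{equation}
to $\E[Y(Y-1)]$.

The \emph{spine} of a component is the directed path from the vertex of its first mark to the vertex of its second; it may be a single vertex. Suppose that the spines have $k$ parts in all, and hence $\ell=k+b$ vertices. Let $h=t-j-k$, so that $n-\ell=(d-1)k+dh$. We build the marked forests with these parameters as follows.
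\begin{enumerate}
\item Choose the vertex sequences of the $b$ spines, in $(n)_\ell\binom{\ell-1}{b-1}/b!$ ways.
\item At each spine vertex choose the two points by which the spine enters and leaves it, counting the marks as such points. At each other vertex choose the exit which leads towards the spine. There are $(rq)^\ell r^{n-\ell}$ choices.
\item Give $d-1$ exits to each of the $k$ spine parts, and split the remaining exits into $h$ blocks of size $d$. There are $(n-\ell)!/\big((d-1)!^k\,d!^h\,h!\big)$ choices.
\item Regard the other $A=qn-\ell$ points as slots. Each block owns the $qd$ slots at its own vertices, and the root owns the other $a=A-qdh$. Attach the blocks in $(a/A)\,A!/(A-h)!$ ways, by Lemma~\ref{lem:attach}.
\end{enumerate}
Multiply these four counts by \eqref{eq:permark}. As $A-h=S-2b$, the product is
\[
\frac a{A\,b\,\ell}\cdot\frac{r^nq^\ell}{\binom{rn}n\binom{qn}\ell}\cdot\frac{m!\;s^{t+j}d^k}{j!^2\,k!\,h!\,(m-t-j)!}.
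\]
The last fraction equals $s^{2t}\binom mt^2\,\Pr(J=j,\,K=k)$. Now divide by the square of \eqref{eq:EY}, use
\[
\frac{\beta_{rn}(n)}{\beta_{qn}(\ell)}=\frac{q^\ell\binom{rn}n}{r^n\binom{qn}\ell},
\]
and sum over $j$ and $k$.
\end{proof}

The expectation in \eqref{eq:exact} will be decided by comparing two variances. Put $p=s/(rd)$, so that $t/m\to p$ and $c/s=(1-p)/p$. Define
\[
\sigma_1^2=p(1-p)^2,\qquad \sigma_2^2=\frac{pd}{s^2},\qquad
\sigma^2=\frac{d^4}{s^2}\,\sigma_1^2+\sigma_2^2=\frac{dc^2+r^2}{sr^3},\qquad v=\frac{q^2d}{r^2}.
\]
Both $\Lambda$ and $\Bin(qn,1/r)$ have mean $qn/r+O(1)$, and their variances are asymptotic to $\sigma^2t$ and $vt$ respectively. With $\kappa=\gamma^2/(qd)$, direct expansion gives $dc^2+r^2=sq^2(d+\gamma^2)$ and
\begin{equation}\label{eq:kappa}
1-\frac{\sigma^2}v=\frac qr\,(1-\kappa),\qquad
1-\kappa=\frac{c\,\big(q(q+2-d)+1\big)}{q^3d}.
\end{equation}
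Since $q\ge d-2$ by \eqref{eq:assume}, we have $\kappa<1$ and $\sigma^2<v$.

To control large deviations, define on $[0,y^*]$ the function
\[
I(y)=2g(y)+g(1-y)+g(c/s-y)+g(1+c/s)-2g(c/s).
\]
Stirling's formula gives $\Pr(J=j)\le n^{O(1)}e^{-tI(y)}$, where $y=\min\{j/t,y^*\}$. For $x>0$ let
\begin{equation}\label{eq:phi}
\varphi(x)=\max_{0\le y\le y^*}\Big\{dy\log x+(1-y)\log\frac{1+dx}s-I(y)\Big\}-qd\log\frac{q+x}r.
\end{equation}

\begin{lemma}\label{lem:max}
Under \eqref{eq:assume}, there is a constant $\delta>0$ such that $\varphi(x)\le-\delta\min\{(x-1)^2,1\}$ for all $x>0$.
\end{lemma}

\begin{proof}
We have $I''>0$, and $I'(y)=\log\frac{y^2}{(1-y)(c/s-y)}$ runs from $-\infty$ to $\infty$ on $(0,y^*)$. So the maximum in \eqref{eq:phi} is attained at a unique interior point, and $\varphi$ is smooth. By \eqref{eq:L1} and \eqref{eq:room},
\begin{equation}\label{eq:ends}
\varphi(0+)=-L(c)<0,\qquad \varphi(\infty)=-\infty.
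\end{equation}
Next, $I(1-p)=I'(1-p)=0$ and $I''(1-p)=\sigma_1^{-2}$. Hence $\max_y\{\tau y-I(y)\}=(1-p)\tau+\sigma_1^2\tau^2/2+O(\tau^3)$ as $\tau\to0$. Taking $x=e^\theta$ and $\tau=d\theta-\log\frac{1+dx}s$, we find that
\begin{equation}\label{eq:local}
\varphi(e^\theta)=\tfrac12(\sigma^2-v)\,\theta^2+O(\theta^3).
\end{equation}
It remains to show that $\varphi(x)<0$ for $x\ne1$. If this fails then, by \eqref{eq:ends} and \eqref{eq:local}, $\varphi$ has a second local maximum and a local minimum between the two. So it suffices to show that $\varphi$ has at most two stationary points.

At a stationary point, both partial derivatives of the expression in \eqref{eq:phi} vanish at the maximising $y$. With $V=(q+x)(1+(d-1)x)$, these conditions read
\[
y=\frac{cx^2}V,\qquad x^d(1-y)(c-sy)=(1+dx)\,y^2.
\]
The first of them gives
\[
1-y=\frac{(1+dx)\big(q-(q-1)x\big)}V,\qquad
c-sy=\frac{c\,\big(q+(qd-q+1)x-2x^2\big)}V.
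\]
Therefore $(q-1)x<q$, and $x$ is a root of
\[
R(x)=\big(q-(q-1)x\big)\big(q+(qd-q+1)x-2x^2\big)-c\,x^{4-d}.
\]
(Up to a change of variable, this is the equation for stationary points found in~\cite[Appendix~A]{GIL}.) If $q=1$ then $d\in\{2,3\}$ and $R$ is a quadratic, so we are done. If $q\ge2$ then
\[
R'''(x)=12(q-1)+c\,(d-2)(d-3)(d-4)\,x^{1-d}\ge6(q-1)>0,
\]
using $c=q-1$ when $d=1$. By Rolle's theorem, $R$ has at most three positive roots. One of them exceeds $q/(q-1)$, because $R$ is negative there and tends to $+\infty$. This leaves at most two.
\end{proof}

\begin{lemma}\label{lem:second}
Under \eqref{eq:assume}, condition \emph{(A3)} holds.
\end{lemma}

\begin{proof}
Since $L(c)>0$, the term $1/\E Y$ in \eqref{eq:exact} tends to zero. We first discard the values $\Lambda=\ell$ with $|\ell-qn/r|>n^{3/5}$. For such a value put $x=q\ell/(qn-\ell)$, so that $1/n\le x=O(1)$ and $|x-1|\ge n^{-2/5}$. As $\ell$ is the mode of $\Bin(qn,x/(q+x))$, we have
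\[
\beta_{qn}(\ell)\ge\frac{x^{-\ell}}{qn+1}\Big(\frac{q+x}r\Big)^{qn}.
\]
On the other hand,
\[
\Pr(\Lambda=\ell)\le x^{-\ell}\,\E x^\Lambda=x^{1-\ell}\sum_j\Pr(J=j)\,x^{dj}\Big(\frac{1+dx}s\Big)^{t-j}.
\]
So $\ell$ contributes at most $n^{O(1)}e^{t\varphi(x)}$, which is $e^{-\Omega(n^{1/5})}$ by Lemma~\ref{lem:max}.

Now write $J=(1-p)t+\xi\sqrt t$ and $K=(t-J)d/s+\eta\sqrt t$. Then
\[
\Lambda=qn/r+(d^2\xi/s+\eta)\sqrt t+O(1).
\]
By Hoeffding's inequality for the hypergeometric and binomial distributions~\cite{Hoeffding}, we have $|\xi|,|\eta|\le n^{1/8}$ with probability $1-e^{-\Omega(n^{1/4})}$. When $|\Lambda-qn/r|\le n^{3/5}$, the quantity inside the expectation in \eqref{eq:exact} is at most $e^{O(n^{1/5})}$. Hence only the window $|\xi|,|\eta|\le n^{1/8}$ contributes to the limit.

In this window all deviations are $o(n^{2/3})$, so the local limit theorems for these distributions give, uniformly,
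\[
\Pr(J=j,\,K=k)\sim\frac{e^{-\xi^2/(2\sigma_1^2)-\eta^2/(2\sigma_2^2)}}{2\pi t\,\sigma_1\sigma_2},\qquad
\frac{\beta_{rn}(n)}{\beta_{qn}(\Lambda)}\sim\sqrt{\frac qr}\;e^{(d^2\xi/s+\eta)^2/(2v)}.
\]
Also $w\to\frac{rd}c\cdot\frac rq\cdot\big(1-\frac1{qd}\big)=r^2/q^2$. The sum over the window is thus a Riemann sum for a Gaussian integral, which converges because $\sigma^2<v$. If $G$ is normal with mean zero and variance $\sigma^2$, then $\E e^{G^2/(2v)}=(1-\sigma^2/v)^{-1/2}$. By \eqref{eq:kappa},
\[
\frac{\E Y^2}{(\E Y)^2}\longrightarrow\frac{r^2}{q^2}\sqrt{\frac qr}\,\Big(1-\frac{\sigma^2}v\Big)^{-1/2}=\frac{r^2}{q^2\sqrt{1-\kappa}}.
\]
Finally, since $\kappa<1<qd$ and $qd-\gamma=cr/q$,
\[
\sum_{j\ge1}\lambda_j\zeta_j^2=\sum_{j\ge1}\frac{\gamma^{2j}-4\gamma^j+4}{2j\,(qd)^j}
=-\tfrac12\log(1-\kappa)+2\log\frac{qd-\gamma}{qd-1}=\log\frac{r^2}{q^2\sqrt{1-\kappa}}.\qedhere
\]
\end{proof}

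\section{Threshold analysis}\label{s:threshold}

We now fix $s$ and treat $c=rd-s$ as a real variable in \eqref{eq:L2}. The value $r=2$ corresponds to $c=s-2$. Taking logarithms shows that \eqref{eq:rho} is equivalent to $L(\rho d-s)=0$.

\begin{lemma}\label{lem:sign}
If $s\le4$ then $L(c)>0$ for all $c>0$. If $s\ge5$ then $L$ has a unique zero $c_0$ in $(s-2,\infty)$, and $L$ is negative on $[s-2,c_0)$ and positive on $(c_0,\infty)$.
\end{lemma}

\begin{proof}
We have $L(0+)=0$, $L(\infty)=\infty$, $L'(\infty)=0$ and
\[
L''(c)=-\frac{c^2-s(s-3)c+s}{c\,(c+1)(c+s)^2}.
\]
For $s\le4$ the numerator is nonnegative, so $L'$ decreases strictly to zero and $L>0$.

For $s\ge5$, the function $L'$ decreases, then increases, then decreases to zero. So it is negative on at most one interval, and it is enough to show that $L(s-2)<0$. Using $d^{d-1}<e(d-1)^{d-1}$, and $d\le2^{d-2}$ for $d\ge4$, we obtain
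\[
e^{sL(s-2)}=\frac{d^{2d}}{(d-1)^{d-1}\,2^{d(d-1)}}<\frac{e\,d^{d+1}}{2^{d(d-1)}}\le\frac e4<1.\qedhere
\]
\end{proof}

Thus for $s\ge5$ the unique solution of \eqref{eq:rho} in $(2,\infty)$ is $\rho(s)=(c_0+s)/d$.

\begin{lemma}\label{lem:bounds}
For $s\ge5$, the estimates \eqref{eq:bounds} and \eqref{eq:expansion} hold, and $\rho(s)>s-2$.
\end{lemma}

\begin{proof}
The lower and upper bounds in \eqref{eq:bounds} correspond to $c+1=e^{d-1}-a$, with $a=d(d+2)/2$ and $a=d^2/2$ respectively. For $s=5$ these values of $c$ are $7.08\ldots$ and $11.08\ldots$, while $L(7.1)=-0.0006\ldots$ and $L(11)=0.14\ldots$. This proves \eqref{eq:bounds}, and also $\rho(5)>3$.

Let $s\ge6$. Both values of $c$ are then at least $d^3/4$. Indeed, $e^{d-1}\ge d^3/4+d^2/2+d+1$ for $d=5$, and the right side grows by a factor at most $(6/5)^3<e$ when $d$ increases by one. From \eqref{eq:L2},
\[
L(c)=\log(c+1)-(d-1)+\Delta,\qquad
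\Delta=\int_0^1\Big(\frac{ds}{c+sz}-\frac1{c+z}\Big)z\,\mathrm dz.
\]
We claim that
\begin{equation}\label{eq:Delta}
\frac{ds-1}{2c}-\frac{ds^2}{3c^2}\le\Delta\le\frac{ds-1}{2c+s}.
\end{equation}
For the lower bound, use $1/(c+sz)\ge1/c-sz/c^2$ and $1/(c+z)\le1/c$. For the upper bound, use $1/(c+z)\ge1/(c+sz)$ and the concavity of $z/(c+sz)$.

At $c+1=e^{d-1}-a$ we have $L(c)=\Delta-\log\big(1+\frac a{c+1}\big)$. If $a=d^2/2$ then $3(d-1)c\ge3d^3\ge2ds^2$. So \eqref{eq:Delta} gives $\Delta\ge a/c$, and $L(c)>0$. If $a=d(d+2)/2$ then $a(d^2-d+1)\le d^3s/2<2s(c+1)$, which rearranges to the first inequality in
\[
\frac{ds-1}{2c+s}<\frac{2a}{2c+2+a}\le\log\Big(1+\frac a{c+1}\Big).
\]
So $L(c)<0$. By Lemma~\ref{lem:sign} this proves \eqref{eq:bounds}, and also $\rho(s)>d^2/4\ge s-2$.

Finally, $c_0\sim e^{s-2}$ as $s\to\infty$. At $c=c_0$, \eqref{eq:Delta} yields
\[
e^{d-1}=(c_0+1)\,e^{\Delta}=c_0+1+\frac{ds-1}2+O(s^4e^{-s}).
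\]
Substituting this into $\rho(s)=1+(c_0+1)/d$ gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The assertions about $\rho(s)$ are Lemmas~\ref{lem:sign} and~\ref{lem:bounds}. By Lemma~\ref{lem:cycles},
\[
\Pr(\Simple)\longrightarrow\exp\Big(-\sum_{j<j_0}\lambda_j\Big)>0,
\]
so $\Pr(Y_\cG>0)\to0$ whenever $\Pr(Y>0)\to0$. If $s\ge5$ and $r\le\rho(s)$ then $L(c)\le0$, and $\Pr(Y>0)\le\E Y=O(1/n)$ by Lemma~\ref{lem:first}. If $(r,s)=(2,2)$ then $Y\in\{0,n\}$, and \eqref{eq:EY} gives $\Pr(Y>0)=\E Y/n=O(n^{-1/2})$.

In every other case \eqref{eq:assume} holds, by Lemmas~\ref{lem:sign} and~\ref{lem:bounds}. Lemmas~\ref{lem:cycles} and~\ref{lem:second} then allow us to apply Theorem~\ref{thm:janson}. Condition on the event that $X_j=0$ for all $j<j_0$, which differs from $\Simple$ with probability $o(1)$. The joint convergence gives
\begin{equation}\label{eq:limit}
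\frac{Y_\cG}{\E Y}\longrightarrow\exp\Big(-\sum_{j<j_0}\lambda_j\zeta_j\Big)\prod_{j\ge j_0}(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}
\end{equation}
in distribution. Since $\zeta_j>-1$ for $j\ge2$, the limit is positive almost surely. Hence $\Pr(Y_\cG>0)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distribution}]
We have just seen that either $\Pr(Y_\cG=0)\to1$, or \eqref{eq:assume} and \eqref{eq:limit} hold. In the latter case, (A2) shows that under $\Pr^*$ the $X_j$ are asymptotically independent Poisson variables with means $\lambda_j(1+\zeta_j)$. By the last assertion of Lemma~\ref{lem:cycles},
\[
\frac{\E Y_\cG}{\E Y}=\frac{\Pr^*(\Simple)}{\Pr(\Simple)}\longrightarrow\exp\Big(-\sum_{j<j_0}\lambda_j\zeta_j\Big).
\]
Dividing \eqref{eq:limit} by this limit completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} H.~S. Aldosari and C.~Greenhill, The average number of spanning hypertrees in sparse uniform hypergraphs, arXiv:1907.04993.

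\bibitem{AGIR} D.~Altman, C.~Greenhill, M.~Isaev and R.~Ramadurai, A threshold result for loose Hamiltonicity in random regular uniform hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{142} (2020), 307--373.

\bibitem{Bacher} R.~Bacher, Pr\"ufer codes for hypertrees, arXiv:1301.4955.

\bibitem{Bollobas} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} \textbf{1} (1980), 311--316.

\bibitem{CFMR} C.~Cooper, A.~Frieze, M.~Molloy and B.~Reed, Perfect matchings in random $r$-regular, $s$-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{5} (1996), 1--14.

\bibitem{FP} A.~Frieze and X.~P\'erez-Gim\'enez, Contiguity of unions of perfect matchings and random regular uniform hypergraphs, arXiv:2611.16160.

\bibitem{GIL} C.~Greenhill, M.~Isaev and G.~Liang, Spanning trees in random regular uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{31} (2022), 29--53. Version with appendix: arXiv:2005.07350.

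\bibitem{GKW} C.~Greenhill, M.~Kwan and D.~Wind, On the number of spanning trees in random regular graphs, \emph{Electron. J. Combin.} \textbf{21}(1) (2014), P1.45.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{Janson} S.~Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} \textbf{4} (1995), 369--405.

\bibitem{Joyal} A.~Joyal, Une th\'eorie combinatoire des s\'eries formelles, \emph{Adv. Math.} \textbf{42} (1981), 1--82.

\bibitem{Moon} J.~W. Moon, \emph{Counting Labelled Trees}, Canadian Mathematical Monographs~1, 1970.

\bibitem{Pitman} J.~Pitman, Coalescent random forests, \emph{J. Combin. Theory Ser. A} \textbf{85} (1999), 165--193.

\bibitem{RW} R.~W. Robinson and N.~C. Wormald, Almost all cubic graphs are Hamiltonian, \emph{Random Structures Algorithms} \textbf{3} (1992), 117--125.

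\end{thebibliography}

\end{document}
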